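# The Bouthier–Vasserot Satake equivalence fails at the first imaginary coroot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouthier and Vasserot state that equivariant perverse sheaves on the affine Grassmannian of an affine Kac–Moody group form a semisimple category, equivalent to representations of the dual group. We show that this is false in every untwisted simply laced type, already for affine $SL_2$ over $\mathbb C$. We then give a short proof of a truncated version, valid in all untwisted types.

## 1. Introduction

Let $G$ be a minimal simply connected affine Kac–Moody group over an algebraically closed field $k$. Put $\mathrm{Gr}=G[s^{\pm1}]/G[s]$, and let $\mathrm{Gr}^+$ be the union of the orbits $\mathrm{Gr}_\lambda=G[s]\cdot s^\lambda$ with $\lambda$ dominant. Bouthier and Vasserot define a category $\mathrm{Perv}$ of $G[s]$-equivariant perverse $\overline{\mathbb Q}_\ell$-sheaves on $\mathrm{Gr}^+$. It has standard, simple and costandard objects $\Delta_\lambda\twoheadrightarrow \mathrm{IC}_\lambda\hookrightarrow\nabla_\lambda$. Their main theorem [BV, §1.6.2, §7.7] is the following statement.

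> **(S)** The category $\mathrm{Perv}$ is semisimple. The normalized constant term functor induces an equivalence $\mathrm{Perv}\simeq\mathrm{Ind}\,\mathrm{Rep}(G^\vee)$ sending $\mathrm{IC}_\lambda$ to $L(\lambda)$.

**This paper does not give a simpler proof of (S), because (S) is false.** Let $d$ be the fundamental coweight of the affine node and $c$ the primitive positive imaginary coroot.

**Theorem A.** *Let $G$ be untwisted affine of type $A$, $D$ or $E$, in any characteristic. Then $\nabla_d/\mathrm{IC}_d$ has nonzero restriction to $\mathrm{Gr}_{d-c}$, and the inclusion $\mathrm{IC}_d\hookrightarrow\nabla_d$ does not split.*

So $\mathrm{Perv}$ is not semisimple. Moreover, no equivalence can send $\mathrm{IC}_d$ to $L(d)$. Indeed, the $L(d)$-isotypic modules form a direct factor of $\mathrm{Rep}(G^\vee)$, so $L(d)$ is injective in $\mathrm{Ind}\,\mathrm{Rep}(G^\vee)$.

Here is the part of (S) that I can prove. Say that a coweight $\nu\le\lambda$ is *near* $\lambda$ if some simple coroot does not occur in $\lambda-\nu$. Let $\mathcal U_\lambda\subset\mathrm{Gr}_{\le\lambda}$ be the open union of the strata $\mathrm{Gr}_\nu$ with $\nu$ dominant and near $\lambda$.

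**Theorem B.** *Let $G$ be untwisted affine of any type, and let $\lambda$ be dominant of positive level.*

1. *Equivariant perverse sheaves on $\mathcal U_\lambda$ form a semisimple category, and $\Delta_\lambda=\mathrm{IC}_\lambda=\nabla_\lambda$ on $\mathcal U_\lambda$.*
2. *For every $\nu$ near $\lambda$, the complex $\mathrm{CT}_\nu(\mathrm{IC}_\lambda)[2\langle\rho,\nu\rangle]$ lies in degree $0$ and has dimension $\dim L(\lambda)_\nu$.*

In type $A$, a coweight $\nu\le\lambda$ is near $\lambda$ exactly when $\nu\not\le\lambda-c$. Theorem A therefore concerns the first stratum that Theorem B omits. I do not decide (S) in twisted or non-simply-laced types.

**Previous work.** The Satake isomorphism for functions is due to Braverman–Kazhdan [BK] and Gaussent–Rousseau [GR]. I know of no argument for (S) other than [BV], and of no earlier counterexample.

Two earlier results suggested the example. Braverman and Finkelberg [BF] model transversal slices by Uhlenbeck spaces, which have more strata than there are double cosets. Muthiah [Mu] observed that the minimal group appears not to capture these slices in full.

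The new ingredient is a local retraction of $\mathrm{Gr}_{\le d}$ onto a finite-dimensional Schubert variety (§4). Theorem B is proved by contracting onto a Levi subgroup (§5). Neither proof uses Zastava spaces, the Macdonald formula, the Vinberg monoid or hyperbolic localization on stacks. From [BV] we take only the constructions needed to state (S).

## 2. Setting

### Groups

Let $H$ be a simply connected almost simple group. Write $\alpha_1,\dots,\alpha_r$ for its simple roots, $\theta$ for its highest root, $W_H$ for its Weyl group and $h$ for its Coxeter number. The group $G$ is the central extension of $H[t^{\pm1}]$, extended by loop rotation. Put $I=\{0,\dots,r\}$. Then
$$X_*(T)=\bigoplus_{i\in I}\mathbb Z\alpha_i^\vee\oplus\mathbb Zd,\qquad \langle\alpha_i,d\rangle=\delta_{i0},\qquad c=\alpha_0^\vee+\theta^\vee=\sum_{i\in I} a_i\alpha_i^\vee .$$
Normalize the fundamental weights by $\langle\Lambda_i,d\rangle=0$.

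We use the following standard facts. See [Ku] over $\mathbb C$, which suffices to refute (S), and [Ma, Fa] in general.

- **(G1)** For $J\subsetneq I$ there are opposite parabolics $P_J=L_JU_J$ and $P_J^-=L_JU_J^-$, with $L_J$ reductive. Multiplication $U_J^-\times L_J\times U_J\to G$ is an open immersion. The quotient $G/P_J$ is ind-projective, and $G\to G/P_J$ is Zariski locally trivial. Also $G(k)=\bigsqcup_w B^-(k)\dot wB(k)$.
- **(G2)** For $\Lambda$ dominant, $G$ acts algebraically on the integrable highest weight module $V(\Lambda)$, obtained by base change from $\mathbb Z$. If $\Lambda=\sum_{i\notin J}\Lambda_i$, then $G/P_J$ is closed in $\mathbb P(V(\Lambda))$. Its open cell $U_J^-$ is the locus where the highest weight coordinate is nonzero.
- **(G3)** The nonzero weights of $\mathrm{Lie}\,G$ are the roots. There is an anti-involution $\tau$ of $G$ that fixes $T$ pointwise and exchanges $U_J$ with $U_J^-$.

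### Sheaves

For a scheme $S$ of finite type, $D(S)=\mathrm{Ind}\,D^b_c(S,\overline{\mathbb Q}_\ell)$. For ind-schemes and their quotients, $D$ is the limit of these categories under $!$-pullback [BKV]. It does not see nilpotents. We write $\omega$ for the dualizing sheaf.

Let $G_{\le\lambda}\subset G[s^{\pm1}]$ be the reduced closed sub-ind-scheme whose points are the double cosets of the $s^\nu$, with $\nu\le\lambda$ dominant. The t-structure of [BV, §5.4] is glued from the strata. On $\mathrm{Gr}_\nu$, the perverse objects are the direct sums of copies of
$$A_\nu=\omega[-2\langle\rho,\nu\rangle].$$
The $!$-fibre at $s^\nu$, shifted by $[2\langle\rho,\nu\rangle]$, is t-exact and conservative on this stratum.

For the inclusion $i_\nu$ of the stratum, $\Delta_\nu={}^pH^0i_{\nu!}A_\nu$ and $\nabla_\nu={}^pH^0i_{\nu*}A_\nu$. The sheaf $\mathrm{IC}_\nu$ is the image of $\Delta_\nu\to\nabla_\nu$.

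The functor $\mathrm{CT}_\nu$ is $!$-restriction to $T_\nu=U_\emptyset^-[s^{\pm1}]\cdot s^\nu$, followed by $*$-restriction to $s^\nu$. This is the orientation used in the computations of [BV, §§7.6–7.7]. It plays no role in Theorem A.

## 3. A criterion in local homology

All ind-schemes below are of ind-finite type. Let $i:Z\to X$ be a closed immersion, and let $i^*$ be the left adjoint of $i_*$. Given $f:X'\to X$, let $i':Z'=f^{-1}(Z)\to X'$ and $f_Z:Z'\to Z$ be the induced maps. The base change isomorphism $f^!i_*\simeq i'_*f_Z^!$ gives a transformation
$$\beta_f:i'^*f^!\to f_Z^!i^*,$$
compatible with composition in $f$.

**Lemma 1** (compare [BKV, Prop. 5.5.7]). *The map $\beta_f$ is an isomorphism if $f$ is étale or is a projection $S\times X\to X$. If a group ind-scheme acts on $(X,Z)$, then the equivariant functor $i^*$ commutes with forgetting equivariance.*

*Proof.* The category $D(X)$ is generated under colimits by pushforwards from closed subschemes of finite type. The functors involved commute with colimits and with these pushforwards. So the first assertion reduces to schemes of finite type. There it follows from $f^!=f^*$ in the étale case, and from $f^!K=\omega_S\boxtimes K$ and the Künneth formula for a projection.

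The equivariant category is the limit over the bar construction, whose face maps are isomorphic to projections. By the first assertion, the termwise functors $i^*$ commute with the transition functors. They therefore define the left adjoint on the limit. ∎

For $z\in Z(k)$, define the *local homology*
$$H_n(X,Z)_z=H^{-n}(z^!i^*\omega_X).$$
Through $\beta_f$, it is covariant for pointed maps of pairs satisfying $f^{-1}(Z)=Z'$ as sets. Étale maps induce isomorphisms. If $X$ is a variety and $Z=\{z\}$, it is dual to $H^n_{\{z\}}(X,\overline{\mathbb Q}_\ell)$.

Until the end of §4, assume that $H$ is simply laced, and put $\mu=d-c$. Then $\langle\rho,d-\mu\rangle=h$.

The dominant coweights $\le d$ are exactly the $d-nc$ with $n\ge0$. To see this, write such a coweight as $d-nc+\gamma$, with $\gamma$ in the coroot lattice of $H$. Dominance means that $\gamma$ is dominant and $\langle\theta,\gamma\rangle\le1$. The coroot lattice contains no nonzero minuscule coweight, so $\gamma=0$.

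It is convenient to apply $g\mapsto g^{-1}$. Set
$$X=(G_{\le d})^{-1}=\bigsqcup_{n\ge0}X_n,\qquad X_n=G[s]\,s^{-d+nc}\,G[s],\qquad Z=X\setminus X_0,\qquad x_0=s^{-\mu}.$$

**Lemma 2.** *If $H_{2h}(X,Z)_{x_0}\ne0$, then Theorem A holds.*

*Proof.* Restrict to the open union of the first two strata; this restriction is t-exact. Let $j$ and $i$ be the inclusions of the open and the closed stratum. Since $j_!$ is right t-exact, the triangle $j_!A_d\to j_*A_d\to i_*i^*j_*A_d$ gives, on this open set,
$$\nabla_d/\mathrm{IC}_d=i_*\,{}^pH^0(i^*j_*A_d).$$
By Lemma 1, the normalized fibre of this object at $s^\mu$ is
$$H^{2\langle\rho,\mu\rangle}\big(x_0^!i^*j_*\omega[-2\langle\rho,d\rangle]\big)=H^{-2h}(x_0^!i^*j_*\omega).$$

Apply $x_0^!i^*$ to the triangle $i_*\omega\to\omega\to j_*\omega$. The first term becomes $\overline{\mathbb Q}_\ell$ in degree $0$. Since $2h\ge2$, the group above equals $H_{2h}(X,Z)_{x_0}$. Hence $\nabla_d/\mathrm{IC}_d$ is nonzero on $\mathrm{Gr}_\mu$.

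By adjunction, $\nabla_d$ has no nonzero subobject supported on the boundary. So the inclusion of $\mathrm{IC}_d$ cannot split. ∎

## 4. Proof of Theorem A

### 4.1. Gauss coordinates

Let $P=LU$ and $P^-=LU^-$ be the parabolics for $J=I\setminus\{0\}$. We have $L=H\times\mathbb G_m\times\mathbb G_m$, via $(m,y,z)\mapsto m\,y^cz^d$.

Let $V_i=V(\Lambda_i)$, with highest vector $v_i$, and let $E_i\subset V_i$ be the subspace of $d$-weight zero. Then $E_0=kv_0$. For $i\geq1$, the space $E_i$ is the Weyl module $\pi_i$ of $H$ with fundamental highest weight $\varpi_i$. Together the $\pi_i$ embed $H$ as a closed subscheme of $\prod_{i\ge1}\mathrm{End}(E_i)$.

For $g\in G$, let $M_i(g)\in\mathrm{End}(E_i)$ be $g|_{E_i}$ followed by the weight projection onto $E_i$. Write $\Theta=M_0$, a scalar function. For $p^-\in P^-$ and $p\in P$,
$$M_i(p^-gp)=M_i(p^-)M_i(g)M_i(p).\tag{1}$$
Where $\Theta(g)$ is invertible, there is a unique factorization
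$$g=u^-\,m(g)\,\Theta(g)^c\,z^d\,u,\qquad\text{and}\qquad M_i(g)=\Theta(g)^{a_i}\,\pi_i(m(g)).\tag{2}$$
Here $z$ is the value at $g$ of the loop rotation character $G\to\mathbb G_m$.

The element $s^{-d+nc}$ acts on the weight space $\Lambda_i-\sum k_j\alpha_j$ of $V_i$ by $s^{k_0+na_i}$. This has two consequences.

- **(P1)** If $x\in X_n(k)$, then $xV_i[s]\subset s^{na_i}V_i[s]$. In particular $\Theta(x)$ and $M_i(x)$ are polynomials in $s$ for all $x\in X(k)$. The same then holds in reduced families.
- **(P2)** If $x\in X_0(k)$, then the operator $x|_{s=0}$ on $V_0$ is nonzero.

### 4.2. The loop $m(x)$ detects the boundary

In this subsection $b\in k$, and $\mathcal O$ is the local ring of $k[s]$ at $s=b$.

**Lemma 3.** *If $g\in G(\mathcal O)$ and $\Theta(g)$ has a simple zero at $b$, then $M_1(g)$ does not vanish at $b$.*

*Proof.* By (1), we may multiply $g$ on the left by $P^-(k)$ and on the right by $P(k)$. So assume $g(b)=\dot w$. Modulo $(s-b)^2$, write $g=(1+(s-b)\xi)\dot w$ with $\xi\in\mathrm{Lie}\,G$.

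The hypothesis says that $w\Lambda_0\ne\Lambda_0$ and that $\xi\dot wv_0$ has a nonzero $v_0$-component. By (G3), $\beta=\Lambda_0-w\Lambda_0$ is a root.

Normalize the invariant form so that real roots have square length $2$. From $(w\Lambda_0,w\Lambda_0)=(\Lambda_0,\Lambda_0)$ we get
$$(\beta,\beta)=2(\Lambda_0,\beta)=2\langle\beta,d\rangle.$$
An imaginary root has $(\beta,\beta)=0$ and $\langle\beta,d\rangle\ne0$, which is excluded. So $\beta$ is real and $\langle\beta,d\rangle=1$. Thus $\beta=\delta-\gamma$, where $\delta=\alpha_0+\theta$ and $\gamma$ is a root of $H$.

Such a root is $W_H$-conjugate to $\alpha_0$. Hence $w\in W_Hs_0W_H$, and we may assume $w=s_0$. But $\dot s_0$ preserves the line $kv_1$, so $M_1(\dot s_0)\neq0$. ∎

**Lemma 4.** *Let $x\in X(k)$, and let $b$ be a simple zero of $\Theta(x)$. Then $m(x)\in H(k(s))$ is regular at $b$ if and only if $b=0$ and $x\in Z$.*

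*Proof.* If $b=0$ and $x\in Z$, then $s^{a_i}$ divides $M_i(x)$ by (P1). By (2), every $\pi_i(m(x))$ is regular at $0$. So $m(x)$ is regular at $0$.

Conversely, suppose that $m(x)$ is regular at $b$, and factor $x$ as in (2) over $k(s)$. We first show that $u^-\in U^-(\mathcal O)$.

By (G1) and the valuative criterion, $x=gp$ with $g\in G(\mathcal O)$ and $p\in P(k(s))$. The element $p=g^{-1}x$ preserves $V_i\otimes\mathcal O$, so $M_i(p)$ has entries in $\mathcal O$. Since $\Theta(x)=\Theta(g)\Theta(p)$ has a simple zero, exactly one of the two factors is a unit.

Suppose that $\Theta(p)$ is the unit. By (2), $M_1(p)$ has unit determinant, so it is invertible over $\mathcal O$. Also by (2), $M_1(x)$ vanishes at $b$. Therefore $M_1(g)=M_1(x)M_1(p)^{-1}$ vanishes at $b$, while $\Theta(g)$ has a simple zero there. This contradicts Lemma 3.

So $\Theta(g)$ is a unit. Then $g\in U^-(\mathcal O)P(\mathcal O)$, and $u^-\in U^-(\mathcal O)$. The element $\tau(x)$ lies in $X$ and satisfies the same hypotheses. Applying the argument to it gives $u\in U(\mathcal O)$.

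Finally, $z\in k^\times s^{-1}$, so $z^d$ preserves $V_0\otimes\mathcal O$. Thus every factor in (2) preserves $V_0\otimes\mathcal O$, and the factor $\Theta(x)^c$ acts on it by the scalar $\Theta(x)$. It follows that $x|_{s=b}$ is the zero operator on $V_0$.

If $b\neq0$, then $x(b)\in G(k)$ is invertible, which is impossible. So $b=0$, and $x\in Z$ by (P2). ∎

### 4.3. A local retraction

Let $\mathrm{Gr}_H=H((\varepsilon))/H[[\varepsilon]]$ be the ordinary affine Grassmannian. Let $Q$ be the orbit of $\varepsilon^{\theta^\vee}$. Its closure is the projective variety $\overline Q=Q\sqcup\{1\}$.

**Proposition 5.** *For every $n$, the space $H_n(\overline Q,\{1\})_1$ is a direct summand of $H_n(X,Z)_{x_0}$.*

*Proof.* Define
$$Y=\{(x,b)\in X\times\mathbb A^1:\ \Theta(x)=(s-b)f(s)\text{ for a polynomial $f$ with }f(b)f(0)\ne0\}.$$
The projection $Y\to X$ is étale, because it adjoins a simple root of a polynomial. Let $Y_Z$ be the preimage of $Z$. On $Y_Z$ we have $b=0$, since $\Theta(x)$ vanishes at $0$ and $f$ does not.

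As $\Theta(x_0)=s$, the point $y_0=(x_0,0)$ lies in $Y_Z$. By étale invariance,
$$H_n(Y,Y_Z)_{y_0}=H_n(X,Z)_{x_0}.$$

*A map $\varphi:Y\to\overline Q$.* Let $(x,b)\in Y(R)$, with $R$ reduced of finite type. By (2) and (P1), $m(x)$ lies in $H(R[s,\Theta(x)^{-1}])$. After the substitution $s=b+\varepsilon$, the polynomial $\Theta(x)$ is invertible in $R((\varepsilon))$. We obtain a morphism
$$\varphi:Y\to\mathrm{Gr}_H,\qquad (x,b)\mapsto[m(x)(b+\varepsilon)].$$

By (2), this loop has a pole of order at most $a_i=\langle\varpi_i,\theta^\vee\rangle$ in $\pi_i$. A loop of dominant type $\gamma$ has a pole of order $\langle\varpi_i,-w_0\gamma\rangle$ in $\pi_i$, where $w_0$ is the longest element of $W_H$. Hence $\gamma\le\theta^\vee$, and $\varphi$ lands in $\overline Q$. By Lemma 4,
$$\varphi^{-1}(1)=Y_Z.$$

*A local section.* The group $\ker(H[\varepsilon^{-1}]\to H)$ is an open neighbourhood of $1$ in $\mathrm{Gr}_H$. Let $N$ be its intersection with $\overline Q$. For a loop $m\in N$, put
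$$\sigma(m)=(s^{-\mu}m(s),\,0).$$
Then $\sigma(1)=y_0$. If $m\ne1$, then $m(s)\in H(k[s])\,s^{-\theta^\vee}H(k[s])$. The element $s^{-\mu}$ commutes with $H$, and
$$\mu+\theta^\vee=d-\alpha_0^\vee=s_0d.$$
So $s^{-\mu}m(s)\in X_0$. In all cases $\Theta(s^{-\mu}m(s))=s$. Thus $\sigma$ is a morphism $N\to Y$ with $\sigma^{-1}(Y_Z)=\{1\}$.

The composite $\varphi\sigma$ is the open immersion $N\subset\overline Q$. Therefore the composite
$$H_n(N,\{1\})_1\to H_n(Y,Y_Z)_{y_0}\to H_n(\overline Q,\{1\})_1$$
is an isomorphism. ∎

### 4.4. A count of Schubert cells

It remains to show that $H^{2h}_{\{1\}}(\overline Q)\neq0$. The computation is part of Juteau's calculation of the cohomology of the minimal nilpotent orbit [Ju].

The orbit $Q$ is a line bundle over the partial flag variety $F$ of $H$ attached to $\theta$ [NP, §7]. Hence
$$H^{2h}(Q)\simeq H^{2h}(F),\qquad H^{2h}(\overline Q)\simeq H^{2h}_c(Q)\simeq H^{2h-2}(F).$$

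The Schubert cells of $F$ are indexed by the roots of $H$. For a positive root $\gamma$, the cell of $\gamma$ has dimension $h-1-\mathrm{ht}\,\gamma$, and the cell of $-\gamma$ has dimension $h-2+\mathrm{ht}\,\gamma$ [Ju].

There are $r$ roots of height one. There are $r-1$ roots of height two, one for each edge of the Dynkin diagram. So $\dim H^{2h}(\overline Q)=r$ and $\dim H^{2h}(Q)=r-1$. The exact sequence
$$H^{2h}_{\{1\}}(\overline Q)\to H^{2h}(\overline Q)\to H^{2h}(Q)$$
shows that its first term is nonzero. By Proposition 5, $H_{2h}(X,Z)_{x_0}\ne0$. Lemma 2 now proves Theorem A. ∎

**Example.** For $H=SL_2$, the variety $N$ consists of the loops $1+e/\varepsilon$ with $e$ a nilpotent $2\times2$ matrix. It is a quadric cone of dimension $2$, and the class in degree $2h=4$ is its fundamental class. The t-structure, by contrast, treats the boundary as having codimension $2\langle\rho,c\rangle=4$.

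### 4.5. The step of [BV] that fails

In [BV, §7.7], the isomorphism $\mathrm{IC}_\lambda\simeq\nabla_\lambda$ is deduced by a spectral sequence from the fact that the boundary costalks of $\mathrm{IC}_\lambda$ lie in perverse degrees $\ge1$. That bound gives injectivity on constant terms in degree zero. Surjectivity also requires the connecting map into the degree one costalks to vanish.

For reductive groups those costalks vanish by parity. In [BV] their vanishing is deduced afterwards, from $\mathrm{IC}_\lambda\simeq\nabla_\lambda$ itself. In our example they do not vanish: in the notation of Lemma 2,
$${}^pH^1(i^!\mathrm{IC}_d)\simeq i^*(\nabla_d/\mathrm{IC}_d)\ne0.$$

## 5. Proof of Theorem B

Now $H$ has arbitrary type. We use two results about a split reductive group $M$.

- **Česnavičius** [Če, §3]. For every $k$-algebra $A$, one has $\mathrm{Gr}_M(A)=M(A[t^{\pm1}])/M(A[t])$. Equivalently, an $M$-torsor on $\mathbb A^1_A$ that is trivial over $\mathbb G_{m,A}$ is trivial.
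- **Classical geometric Satake** [MV]. On $\mathrm{Gr}_M$, with $\overline{\mathbb Q}_\ell$-coefficients, $\Delta_\lambda=\mathrm{IC}_\lambda=\nabla_\lambda$. The complex $\mathrm{CT}_\nu(\mathrm{IC}_\lambda)$ lies in degree $2\langle\rho_M,\nu\rangle$. It is the $\nu$-weight space of the irreducible $M^\vee$-module of highest weight $\lambda$.

Fix $J\subsetneq I$. Put $\Gamma=\lambda-\sum_{j\in J}\mathbb N\alpha_j^\vee$ and $\Lambda=\sum_{i\notin J}\Lambda_i$. Let $v$ be the highest vector of $V=V(\Lambda)$. An element of $\Gamma$ is dominant for $G$ if and only if it is dominant for $L_J$. There are finitely many such elements.

We again use inverses. Thus now $X=(G_{\le\lambda})^{-1}$ and $\mathrm{Gr}_{\le\lambda}=G[s]\backslash X$. For $x\in X$, the operator $\bar x=s^{\langle\Lambda,\lambda\rangle}x$ preserves $V[s]$. Let $X^\circ\subset X$ be the open locus where $\bar xv$ is nonzero at $s=0$, and put $\mathcal Y=G[s]\backslash X^\circ$.

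Let $\mathcal S$ be the Schubert variety of $L_J$ attached to $\lambda$. It has a natural map $e:\mathcal S\to\mathcal Y$.

**Lemma 6.**

(a) *For $R$ reduced of finite type, $X^\circ(R)\subset G(R[s])\,P_J(R[s^{\pm1}])$.*

(b) *Suppose $p\in X^\circ(k)\cap P_J(k[s^{\pm1}])$ lies in the stratum $\nu$. Then $\nu\in\Gamma$, and the Levi component of $p$ lies in the stratum $\nu$ for $L_J$.*

*Proof.* (a) Let $x\in X^\circ(R)$ and $A=R[s]$. The vector $\bar xv$ vanishes nowhere on $\mathrm{Spec}\,A$. By (G2), $xP_J$ extends to a point $y\in(G/P_J)(A)$. We must move $y$ to the base point by an element of $G(A)$.

The $L_J$-torsor $G/U_J\to G/P_J$, pulled back along $y$, is trivial away from $s=0$. By Česnavičius's theorem it is trivial. So $y$ lifts to $\tilde y\in(G/U_J)(A)$.

Consider the chain $U_J\subset U_\emptyset\subset H[t]\subset G$. The torsor $G\to G/H[t]$ is pulled back from $H[t^{\pm1}]\to\mathrm{Gr}_H$. By the same theorem, we can translate $\tilde y$ so that its image in $G/H[t]$ is the base point.

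Its image in $G/U_\emptyset$ then lies in $H[t]/U_\emptyset=H/(H\cap U_\emptyset)$. This point lifts to $H(A)$, since $H\cap U_\emptyset$ is split unipotent. After a second translation, $\tilde y$ lies in $U_\emptyset/U_J$. So $y$ is the base point.

(b) Write $p=g_1s^{-\nu}g_2$ with $g_1,g_2\in G(k[s])$. Since $\bar pv$ is nonzero at $s=0$, we have $\langle\Lambda,\nu\rangle=\langle\Lambda,\lambda\rangle$, that is, $\nu\in\Gamma$. For the same reason, $g_2(0)v$ has a nonzero component of some weight $\xi$ with $\langle\xi,\nu\rangle=\langle\Lambda,\nu\rangle$.

If $g_2(0)\in B^-\dot wB$, then $\xi\le w\Lambda\le\Lambda$. So $\Lambda-w\Lambda$ involves only simple roots orthogonal to $\nu$. Conjugating $w\Lambda$ by the stabilizer $W_\nu$, we can therefore make it dominant, hence equal to $\Lambda$. Thus $w\in W_\nu W_J$.

Let $\mathcal O=k[s]_{(s)}$, and let $P_\nu^-\supset B^-$ be the parabolic with Weyl group $W_\nu$. Since $U_J^-P_J$ is open, $g_2\in P^-_\nu(\mathcal O)P_J(\mathcal O)$. Also $s^{-\nu}P_\nu^-(\mathcal O)s^\nu\subset G(\mathcal O)$. Hence $p\in G(\mathcal O)s^{-\nu}P_J(\mathcal O)$.

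The left factor must lie in $P_J(\mathcal O)$, because $p$ lies in $P_J$. Projecting to $L_J$ gives the claim. ∎

Choose a cocharacter that is central in $L_J$ and positive on the other simple roots. Its conjugation action on $P_J$ extends to the monoid $\mathbb A^1$, with $0$ acting as the projection to $L_J$. By Lemma 6 it induces a map
$$\mathrm{act}:\mathbb A^1\times\mathcal Y\to\mathcal Y$$
that fixes $\mathcal S$ pointwise. At $0$ this map is $eq$, for a retraction $q:\mathcal Y\to\mathcal S$ that preserves the labels of the strata.

**Lemma 7.** *On equivariant sheaves, $e^!$ commutes with $i_{\nu!}$ for every dominant $\nu\in\Gamma$.*

*Proof.* We use the specialization argument of Drinfeld–Gaitsgory [DG, §4]. Let $K$ be the restriction to $\mathcal Y$ of an equivariant $!$-extension from $\mathrm{Gr}_\nu$. By Lemma 1, it remains a $!$-extension after we forget equivariance.

Let $C\in D(\mathcal S)$ have zero $!$-restriction to the stratum $\nu$. It suffices to show that every map $\phi:e^!K\to C$ vanishes, since this property characterizes $!$-extensions.

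Put $K'=\mathrm{act}^!K$. Let $\mathrm{pr}:\mathbb A^1\times\mathcal Y\to\mathcal Y$ be the projection, $\iota$ its zero section, and $j:\mathbb G_m\to\mathbb A^1$ the inclusion. By equivariance, the cone of $\iota_*\iota^!K'\to K'$ is $j_*\omega\boxtimes K$.

Since $R\Gamma_c(\mathbb A^1,j_*\omega)=0$, this cone is left orthogonal to every object $\mathrm{pr}^!C'$. This is the Künneth formula on schemes of finite type, and it passes to the limit defining $D(\mathcal Y)$. So restriction to $0$ is a bijection
$$\mathrm{Hom}(K',\mathrm{pr}^!C')\simeq\mathrm{Hom}(q^!e^!K,C').$$

Extend $q^!\phi$ in this way to $\psi:K'\to\mathrm{pr}^!q^!C$. By the same bijection over $\mathcal S$, the restriction of $\psi$ to $\mathbb A^1\times\mathcal S$ is the constant family with value $\phi$.

At $1\in\mathbb A^1$, the map $\psi$ is a morphism $K\to q^!C$. It is zero, because $q^!C$ has zero $!$-restriction to the stratum $\nu$. Hence $\phi=0$. ∎

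*Proof of Theorem B(1).* Consider $\Phi=e^![2\langle\rho-\rho_{L_J},\lambda\rangle]$ on equivariant sheaves on the open union of the strata labelled by $\Gamma$. Since $\rho-\rho_{L_J}$ is constant on $\Gamma$, the functor $\Phi$ is t-exact and conservative on each stratum.

It commutes with $i_\nu^!$ and $i_{\nu*}$ by base change, and with $i_{\nu!}$ by Lemma 7. So it is t-exact and conservative, and it takes $\Delta_\lambda\to\nabla_\lambda$ to the corresponding map for $L_J$. That map is an isomorphism. Varying $J$, we get $\Delta_\lambda=\mathrm{IC}_\lambda=\nabla_\lambda$ on $\mathcal U_\lambda$.

The same holds for every stratum $\nu$ of $\mathcal U_\lambda$, since $\mathcal U_\lambda\cap\mathrm{Gr}_{\le\nu}\subset\mathcal U_\nu$. Let $K$ be perverse on $\mathcal U_\lambda$, and choose a maximal stratum $\nu$ in its support. Adjunction gives maps
$$\bigoplus\Delta_\nu\to K\to\bigoplus\nabla_\nu$$
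that are isomorphisms on that stratum. Their composite is an isomorphism. So $K$ is a sum of copies of $\mathrm{IC}_\nu$ and an object vanishing on that stratum. Induction on the finitely many strata proves semisimplicity. ∎

*Proof of Theorem B(2).* Choose $J$ with $\nu\in\Gamma$. An $R$-point of $T_\nu\cap\mathrm{Gr}_{\le\lambda}$ is represented, locally on $R$, by $x=u^-l$. Here $u^-\in U_J^-(R[s^{\pm1}])$, and $l$ represents a point of the semi-infinite orbit $T_\nu^{L_J}$.

The vector $\bar xv=u^-v$ is polynomial in $s$. By (G2), $u^-\in U_J^-(R[s])$, so $x$ and $l$ define the same point. Together with Lemma 6(b), this gives
$$T_\nu\cap\mathrm{Gr}_{\le\lambda}=T_\nu^{L_J}\cap\mathcal S$$
up to nilpotents.

We showed above that $\Phi(\mathrm{IC}_\lambda)=\mathrm{IC}_\lambda^{L_J}$. Therefore
$$\mathrm{CT}_\nu(\mathrm{IC}_\lambda)[2\langle\rho,\nu\rangle]\simeq\mathrm{CT}^{L_J}_\nu(\mathrm{IC}^{L_J}_\lambda)[2\langle\rho_{L_J},\nu\rangle].$$
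By classical geometric Satake, the right side is the $\nu$-weight space of the irreducible $L_J^\vee$-module of highest weight $\lambda$, placed in degree $0$. That module is $\bigoplus_{\nu'\in\Gamma}L(\lambda)_{\nu'}$, which gives the required dimension. ∎
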